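\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}

\title[Composite moduli and two ternary forms]{Coprime-Universal Quadratic Forms:\\ Composite Moduli and Two Ternary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadratic form is coprime-universal for $q$ if it represents every positive integer coprime to $q$. Bordignon and Cherubini found the minimal test sets for this property when $q$ is prime, assuming in some cases that certain ternary forms are coprime-universal. We extend their theorem to every $q$ that is coprime to $6$ and not divisible by $35$, $65$ or $145$, under an assumption of the same kind, which is empty when $q$ is coprime to $5\cdot23\cdot29\cdot31$. We also prove their conjecture for one of their ternary forms, and show that a second one represents every squarefree integer above $10^{20}$ coprime to $23$. Both statements were previously known under GRH. The last proof combines the larger sieve with the quasi-Riemann hypothesis, recently proved by OpenAI.
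\end{abstract}

\maketitle

\section{Introduction}

By the $290$-Theorem of Bhargava and Hanke \cite{BH}, a positive definite integral quadratic form represents all positive integers as soon as it represents the set
\[
\begin{split}
S_1=\{&1,2,3,5,6,7,10,13,14,15,17,19,21,22,23,26,\\
&29,30,31,34,35,37,42,58,93,110,145,203,290\}.
\end{split}
\]
Call a form \emph{coprime-universal for $q$} if it represents all positive integers coprime to $q$. This property also has a unique minimal test set, which is finite, see e.g.~\cite{KKR}. The following problem was posed in \cite{BC}.

\begin{problem}\label{problem}
For each positive integer $q$, find the minimal set $S_q$ of integers coprime to $q$ such that every form representing $S_q$ is coprime-universal for $q$.
\end{problem}

Rouse \cite{Rouse} treated $q=2$, DeBenedetto and Rouse \cite{DR} treated $q=3$, and Bordignon and Cherubini \cite{BC} treated the remaining primes. To state their answer, put
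\[
E_5=\{38,39,46,47,53,61,62,74,78\},\qquad E_7=\{39,46,47,55,62,78,142\},
\]
and $E_p=\emptyset$ for $p\geq11$. If $q>1$ has least prime factor $p\geq5$, define
\[
R_q=\{t\in S_1\cup E_p:\ (t,q)=1\}.
\]
Their main theorem \cite[Theorem 1.3]{BC} says that $S_p=R_p$ for every prime $p\geq5$. For $p=5,23,29,31$ it rests on the conjecture that
\[
Q_{5a}=x^2+xz+2y^2+3yz+7z^2
\]
is coprime-universal for $5$, and that the first four forms in Table~\ref{table:forms} are coprime-universal for the stated primes. They deduce this conjecture from GRH for Dirichlet and modular $L$-functions. For composite $q$ they prove the inclusion
\begin{equation}\label{eq:inclusion}
S_q\supseteq\bigcap_{p\mid q}S_p.
\end{equation}

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{r|l|l}
\hline
Modulus & Form & Label\\
\hline
5 & $x^2+2y^2+yz+7z^2$ & $Q_{5b}$\\
23 & $x^2+2xz+2y^2+3yz+5z^2$ & $Q_{23}$\\
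29 & $x^2+xz+2y^2+3yz+5z^2$ & $Q_{29}$\\
31 & $x^2+2xz+2y^2+yz+5z^2$ & $Q_{31}$\\
\hline
95 & $x^2+xy+xz+2y^2+yz+3z^2$ & $Q_{95}$\\
299 & $x^2+2y^2+yz+5z^2$ & $Q_{299}$\\
\hline
\end{tabular}
\medskip
\caption{A form is \emph{attached to} $q$ if its modulus divides $q$.}\label{table:forms}
\end{table}

We extend their theorem to composite moduli and weaken its hypothesis.

\begin{theorem}\label{thm:main}
Let $q>1$ be coprime to $6$ and not divisible by $35$, $65$ or $145$.

$i)$ A positive definite integral quadratic form that represents $R_q$ is coprime-universal for $q$, or else it represents a form attached to $q$ in Table~\ref{table:forms}.

$ii)$ We have $S_q\supseteq R_q$, with equality if the forms attached to $q$ are coprime-universal for $q$. In particular, $S_q=R_q$ unconditionally when $q$ is coprime to $30\cdot23\cdot29\cdot31$.
\end{theorem}

Thus \eqref{eq:inclusion} is an equality whenever $q>1$ is coprime to $210\cdot23\cdot29\cdot31$. Some restriction on $q$ is necessary. The form $x^2+xz+2xw+2y^2+7z^2+14w^2$ misses exactly $5,10,20,26$ and $122$, see \cite[\S6]{BC}, so $122$ lies in $S_{65}$ but not in $R_{65}$.

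The form $Q_{5a}$ is absent from Table~\ref{table:forms} because we can settle its case.

\begin{theorem}\label{thm:five}
The form $Q_{5a}$ represents every positive integer coprime to $5$.
\end{theorem}

Without GRH, this was known for squarefree $n$ with $n\not\equiv1\pmod3$ or $n\equiv3\pmod4$, see \cite[Theorem 1.8]{BC}. Our proof is elementary. It ends with a rational isometry of infinite order, a device used for other ternary forms by Jagy \cite{Jagy} and Oh \cite{Oh}.

For $Q_{23}$ we reduce the conjecture to an explicit finite range.

\begin{theorem}\label{thm:23}
The form $Q_{23}$ represents every squarefree integer $n>10^{20}$ coprime to $23$.
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives an explicit test for $p=23$ that needs neither GRH nor the conjecture.

\begin{corollary}
A positive definite integral quadratic form is coprime-universal for $23$ if and only if it represents the positive integers coprime to $23$ up to $10^{20}$. If $Q_{23}$ passes this test, then $S_{23}=R_{23}$.
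\end{corollary}

The proof of Theorem~\ref{thm:23} uses the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions from the preprint \cite{OAI}. Theorems~\ref{thm:main} and~\ref{thm:five} do not depend on it.

That $Q_{23}$ misses only finitely many squarefree integers coprime to $23$ follows from Duke and Schulze-Pillot \cite{DSP}. Now that Siegel zeros are excluded, subconvexity makes such statements effective, as in the work of Wang \cite{Wang} on another form. We avoid subconvexity. If $Q_{23}$ misses $n$, then the representations of $n$ by its genus are confined to few directions modulo every prime that splits in $\QQ(\sqrt{-23n})$. By Gallagher's larger sieve \cite{Gallagher} such primes must be scarce, and this contradicts the explicit formula. The use of split primes goes back to Linnik, see \cite{EMV}. The separation principle behind the sieve step is the one that gives positive entropy in \cite{ELMV}.

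We do not prove the full conjecture. We have not carried out the finite check for $Q_{23}$, and we do not decide whether the other forms in Table~\ref{table:forms} are coprime-universal.

Sections~\ref{S2} and~\ref{S3} fix notation and describe the escalators. The three theorems are proved in Sections~\ref{S4}--\ref{S6}. For quaternary forms we rely on the computations of \cite{BC}, and no new ones are needed.

\section{Quadratic forms and lattices}\label{S2}

All forms are positive definite and integer-valued, and we identify them with lattices. We write
\[
b(u,v)=Q(u+v)-Q(u)-Q(v).
\]
The reflection in a nonzero vector $u$ is the rational isometry $v\mapsto v-\frac{b(u,v)}{Q(u)}u$. The \emph{discriminant} of a ternary lattice is half the determinant of $b$.

An \emph{exception} of a form is a positive integer that it does not represent. The least exception coprime to $r$ is the \emph{$r$-truant}, denoted $t_r$. The squarefree part of an exception is an exception, so only squarefree integers matter for coprime-universality.

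\section{Ternary and quaternary escalators}\label{S3}

A lattice representing $1$ and $2$ contains one of
\[
x^2+y^2,\qquad x^2+xy+2y^2,\qquad x^2+2y^2.
\]
The \emph{ternary escalators} for a prime $p\geq5$ are obtained by adjoining a vector of norm $3$ to the first two, and a vector of norm $5$ (if $p\geq7$) or $7$ (if $p=5$) to the third. Completing squares shows that a ternary lattice containing one of these binary forms is determined by its discriminant $d$. We denote it by $A_d$, $B_d$ or $C_d$, respectively. For example,
\[
C_d=x^2+2y^2+\alpha xz+\beta yz+\gamma z^2,\qquad d=8\gamma-2\alpha^2-\beta^2.
\]
We have $B_d\cong A_d$ for $d=3,7$, $C_d\cong A_d$ for $d=2,4,7,8$, and $C_d\cong B_d$ for $d=5,10,13,14$. This leaves $43$ escalators for $p=5$ and $35$ for $p\geq7$, in agreement with \cite[\S3]{BC}. In this notation
\[
Q_{5a}\cong C_{45},\quad Q_{5b}\cong C_{55},\quad Q_{95}\cong B_{19},\quad Q_{299}\cong C_{39},
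\]
and $Q_r\cong C_r$ for $r=23,29,31$.

Table~\ref{table:truants} lists the truants. The finite entries are found by listing values below $32$. The symbol $\infty$ means that the form is coprime-universal. This holds by Theorem~\ref{thm:five} for $C_{45}$, and by \cite[Theorem 3.1]{BC} in the other cases. We also record that
\begin{equation}\label{eq:second}
t_{29}(C_{37})=30,\qquad t_{13}(C_{39})=23.
\end{equation}

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.15}
\begin{tabular}{l|ccc||l|ccc}
\hline
Escalators & $t_1$ & $t_5$ & $t_7$ & Escalators & $t_1$ & $t_5$ & $t_7$\\
\hline
$A_3,A_{10},A_{12},B_{12},B_{21}$ & 6&6&6 & $B_{19}$ &10&19&10\\
$A_2,A_8,C_{18},C_{32}$ &14&14&30 & $A_{11}$ &22&22&22\\
$A_4$ &7&7&15 & $B_{13},C_{39}$ &13&13&13\\
$C_{16},C_{36}$ &7&--&15 & $B_{17}$ &17&17&17\\
$C_{28}$ &7&--&10 & $C_{23}$ &23&23&23\\
$C_{21}$ &7&--&$\infty$ & $C_{29},C_{37}$ &29&29&29\\
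$A_7$ &21&21&$\infty$ & $C_{31}$ &31&31&31\\
$B_5,B_{20}$ &5&$\infty$&5 & $C_{12},C_{44},C_{48},C_{52}$ &--&13&--\\
$B_{14}$ &5&21&5 & $C_{47},C_{50},C_{54},C_{56}$ &--&14&--\\
$B_{10},C_{15},C_{40}$ &10&$\infty$&10 & $C_{53}$ &--&21&--\\
$C_6,C_{22},C_{24}$ &10&26&10 & $C_{20},C_{45}$ &--&$\infty$&--\\
$C_{34}$ &10&13&10 & $C_{55}$ &--&?&--\\
$C_{38}$ &10&14&10 & &&&\\
\hline
\end{tabular}
\medskip
\caption{Truants of the ternary escalators. The columns serve for $p\geq11$, $p=5$ and $p=7$. A dash means that the form is not an escalator for those primes.}\label{table:truants}
\end{table}

An integral overlattice of index $k$ has discriminant $d/k^2$ and contains the same binary form. Going through the table, one sees that every integral ternary overlattice of an escalator for $p$ is again an escalator for $p$. Hence a lattice $L$ containing an escalator contains a \emph{primitive} one, that is, one with $T=L\cap\QQ T$.

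Bordignon and Cherubini determined all the squarefree exceptions coprime to $r$ of their basic and auxiliary quaternary escalators. We use the outcome in the following form.

\begin{proposition}[{\cite[\S3.1 and \S6]{BC}}]\label{prop:BC}
Let $5\leq r\leq37$ be a prime and let $T$ be a ternary escalator for $r$ with $t_r(T)\leq31$. Let $L$ contain $T$ primitively and represent $t_r(T)$. Assume further that
\begin{itemize}
\item $L$ represents $14$, $21$ and $26$, if $r=5$;
\item $L$ represents $30$, if $r=7$ and $T=C_{34}$;
\item $L$ represents $14$, if $r\geq11$ and $T=C_{34}$.
\end{itemize}
Then every squarefree exception of $L$ coprime to $r$ lies in $R_r$, except possibly $57$ when $r=5$ and $L$ misses $38$.
\end{proposition}

Indeed, the hypotheses supply the truant and the integers used for the switches in \cite[\S3.1]{BC}, so $L$ contains a basic or an auxiliary quaternary escalator. For $r\geq7$, none of these has a squarefree exception coprime to $r$ outside $R_r$. For $r=5$, eleven of them do. By \cite[\S6]{BC}, their additional exceptions are represented once $14$ or $26$ is, apart from $57$, which is represented once $38$ is.

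When $r=5$, some of these quaternary forms are treated in \cite{BC} by locating $Q_{5a}$ or $Q_{5b}$ inside them. In that case the proposition therefore uses Theorem~\ref{thm:five}, and it is to be read with the additional assumption that $L$ does not represent $Q_{5b}$. We only apply it under this assumption. For $r\geq7$ the issue does not arise, see \cite[\S4.2]{BC}.

\section{Proof of Theorem \ref{thm:main}}\label{S4}

Let $p$ be the least prime factor of $q$. Let $L$ represent $R_q$ and none of the forms attached to $q$. We show that $L$ is coprime-universal for $q$. If $p\geq41$, then $R_q=S_1$ and the $290$-Theorem applies, so assume $p\leq37$.

The lattice $L$ represents $1,2,3$. It represents $5$ if $p\geq7$, and it represents $7$ if $p=5$, because $35\nmid q$. Hence it contains a primitive ternary escalator $T$ for $p$. Let $t$ be the entry of $T$ in the column of Table~\ref{table:truants} that serves for $p$. The case $T=C_{55}$ is excluded by assumption, and we are done if $t=\infty$.

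Suppose first that $(t,q)=1$. Then $t=t_p(T)$ and $t\in R_q$. The additional integers required in Proposition~\ref{prop:BC} for $r=p$ also lie in $R_q$; when $p=5$, this is because $7\nmid q$ and $13\nmid q$. So a squarefree exception of $L$ coprime to $q$ lies in $R_p$ or equals $57$. In the first case it lies in $R_q$, which is impossible. In the second case $p=5$, $19\nmid q$, and $L$ misses $38\in R_q$, which is also impossible.

Suppose now that a prime $r$ divides both $t$ and $q$. Then $r\geq11$, since $p$ is the only possible prime factor of $q$ below $11$. Table~\ref{table:truants} leaves the following cases.
\begin{itemize}
\item[(i)] $T$ is $A_{11}$, $B_{13}$ or $B_{17}$. Then $T$ is coprime-universal for $r$ by \cite[Theorem 3.1]{BC}, and hence for $q$.
\item[(ii)] $T$ is $C_{23}$, $C_{29}$ or $C_{31}$, or else $p=5$ and $T=B_{19}$. Then $T$ is attached to $q$, contrary to our assumption.
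\item[(iii)] $T=C_{37}$ and $r=29$. Since $145\nmid q$, we have $30\in R_q$.
\item[(iv)] $T=C_{39}$ and $r=13$. Since $T$ is not attached to $q$, we have $23\in R_q$.
\end{itemize}
In cases (iii) and (iv), \eqref{eq:second} allows us to apply Proposition~\ref{prop:BC} with the prime $r$. A squarefree exception of $L$ coprime to $q$ then lies in $S_1$, and hence in $R_q$, which is impossible. This proves part $i)$.

By \cite[Corollary 1.6]{BC}, for each $t\in R_p$ there is a form whose only exception coprime to $p$ is $t$. If $(t,q)=1$, then $t$ is also its only exception coprime to $q$, so $t\in S_q$. Thus $R_q\subseteq S_q$, and part $ii)$ follows from part $i)$.\qed

\section{Proof of Theorem \ref{thm:five}}\label{S5}

Consider the symmetric form
\[
H(x,y,z)=2(x^2+y^2+z^2)+3(xy+yz+zx).
\]
It is obtained from $x^2+y^2+2z^2+xy+xz+yz$ by replacing $z$ with $-x-y-z$. The latter form is alone in its genus and represents every positive integer coprime to $5$, see \cite[\S10]{BC}. We have the identity
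\begin{equation}\label{eq:H}
H(x,y,-x-3s)=Q_{5a}(x+s,\,y-3s,\,s).
\end{equation}

Let $n$ be coprime to $5$ and suppose that $Q_{5a}$ misses $n$. By \eqref{eq:H} and symmetry, no solution of $H(x,y,z)=n$ has two coordinates whose sum is divisible by $3$. So modulo $3$ at most one coordinate vanishes, and the nonzero ones are equal.

Let $V$ be the set of solutions with $y\equiv z\pmod2$. It is finite. It is nonempty, because two of any three integers have the same parity. If $(x,y,z)\in V$, then the reflection in $(1,0,0)$ produces the integral solution
\[
\bigl(-x-\tfrac32(y+z),\,y,\,z\bigr)\equiv(-x,y,z)\pmod3.
\]
If $3\nmid x$, then one of $y,z$ is congruent to $x$ modulo $3$, and the new solution has two coordinates with sum divisible by $3$. This is excluded, so
\begin{equation}\label{eq:mod3}
x\equiv0\quad\text{and}\quad y\equiv z\pmod3\qquad\text{for all }(x,y,z)\in V.
\end{equation}

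The vector $u=(1,1,-1)$ has $H(u)=3$, and the reflection in $u$ is
\[
\rho(x,y,z)=(x,y,z)-\frac{4x+4y+2z}{3}\,(1,1,-1).
\]
By \eqref{eq:mod3} it takes integral values on $V$, and it changes $y-z$ by an even integer. Hence $\rho(V)=V$. The reflection $\tau$ in $w=(0,1,-1)$ exchanges $y$ and $z$, so $\tau(V)=V$ as well.

Since $H(w)=1$ and $b(u,w)=2$, the angle $\theta$ between $u$ and $w$ satisfies $\cos^2\theta=1/3$. The rotation $\rho\tau$ has angle $2\theta$, and $2\cos2\theta=-2/3$ is not an algebraic integer. Thus $\rho\tau$ has infinite order, and a vector with finite orbit lies on its axis. It follows that every element of $V$ satisfies $y=z$ and $4x+6y=0$, so it equals $k(3,-2,-2)$ with $k\in\ZZ$. But then $n=10k^2$, contradicting $5\nmid n$.\qed

\section{Proof of Theorem \ref{thm:23}}\label{S6}

\subsection{Strategy of proof}

Suppose that $n>10^{20}$ is squarefree, coprime to $23$ and missed by $Q_{23}$. By \cite[Theorem 1.8]{BC} we have $n\not\equiv1\pmod4$. So $K=\QQ(\sqrt{-23n})$ has discriminant $-92n$. Let $\chi$ be its character and $h$ its class number, and put
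\[
\lambda=\log n>46.
\]
We bound a weighted count of the primes that split in $K$, from above in \S\ref{sec:sieve} and from below in \S\ref{sec:explicit}. The analytic input is the following result.

\begin{theorem}[OpenAI {\cite{OAI}}]\label{thm:QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{theorem}

Its first use is an explicit form of Hecke's classical bound for the class number.

\begin{lemma}\label{lem:h}
We have $22h\geq97\sqrt n/\lambda$.
\end{lemma}

\begin{proof}
Put $X=\sqrt{92n}/2\pi$. Hecke's integral representation reads
\[
X^s\Gamma(s)\zeta_K(s)=\frac{h}{2s(s-1)}+\sum_{\mathfrak a}\int_1^\infty e^{-tN\mathfrak a/X}(t^s+t^{1-s})\frac{dt}{t}.
\]
Take $s=1-1/\log X>0.957$. Then $\zeta(s)<0$, while $L(s,\chi)>0$ by Theorem~\ref{thm:QRH}, so the left side is negative. Each integral is positive and is at least
\[
\Gamma(s)(X/N\mathfrak a)^s-1/s\geq X/(eN\mathfrak a)-1/s.
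\]
Since $2$ ramifies, there are ideals of norms $1,2,4,8,9,16,18$, whose reciprocals add up to more than $2.104$. Therefore
\[
h\geq\frac{2}{\log X}\Bigl(\frac{2.01X}{e}-7\Bigr)\geq\frac{4X}{e\log X}.
\]
It remains to use $X\geq1.5265\sqrt n$ and $\log X\leq0.5092\lambda$.
\end{proof}

\subsection{Neighbours}

The genus of $Q_{23}$ has three classes, namely $Q_{23}$ and
\[
Q'=x^2+y^2+6z^2+xz,\qquad Q''=x^2+y^2+8z^2+xy+xz.
\]
Their normalized masses are $\frac6{11},\frac3{11},\frac2{11}$. Siegel's formula, in the form given in \cite[\S11.3]{BC}, says that
\begin{equation}\label{eq:siegel}
6r_{Q_{23}}(n)+3r_{Q'}(n)+2r_{Q''}(n)=6h.
\end{equation}

We recall the standard description of this genus, see \cite[Chapters 22, 41, 42]{Voight}. Let $\mathcal B$ be the quaternion algebra ramified at $23$ and $\infty$. Give its subspace of trace zero the form $Q=\mathrm{nrd}/23$. The lattices of the genus in this space correspond to the maximal orders: to an order one attaches the elements of trace zero in its two-sided ideal of reduced norm $23$.

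At a prime $\ell\neq23$, such a lattice $M$ is $\mathfrak{sl}_2(\ZZ_\ell)$ with a unit multiple of the determinant. The $\ell+1$ isotropic lines $\delta$ of $M/\ell M$ correspond to the adjacent maximal orders, and so to $\ell+1$ \emph{neighbours} $M^\delta$. A neighbour agrees with $M$ away from $\ell$, and
\begin{equation}\label{eq:neighbour}
M\cap M^\delta=\{v\in M:\ v\text{ is orthogonal to }\delta\text{ modulo }\ell\}.
\end{equation}

An \emph{edge} is a pair $(M,\varepsilon)$, where $\varepsilon$ is an isotropic line modulo $2$. We divide the mass of $M$ equally among its three edges. Call an edge \emph{bad} if neither $M$ nor $M^\varepsilon$ is isometric to $Q_{23}$.

\begin{lemma}\label{lem:bad}
Up to isometry there is one bad edge $(M_0,\varepsilon_0)$. It has mass $1/11$, we have $M_0\cong Q'$, and the other two edges at $M_0$ are not bad.
\end{lemma}

\begin{proof}
We use Deuring's correspondence. Comparing masses, $Q_{23},Q',Q''$ correspond to the supersingular invariants $j=19,1728,0$ in characteristic $23$, and neighbours at $2$ correspond to $2$-isogenies. The modular polynomial of level $2$ satisfies
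\[
\Phi_2(0,Y)=(Y-54000)^3,\qquad\Phi_2(1728,Y)=(Y-1728)(Y-287496)^2.
\]
Since $54000\equiv287496\equiv19\pmod{23}$, all three neighbours of $Q''$ and exactly two neighbours of $Q'$ are isometric to $Q_{23}$. The remaining edge has mass $\frac13\cdot\frac3{11}$.
\end{proof}

For $\ell\nmid46$ we have $M^\delta/2M^\delta=M/2M$, so each edge $(M,\varepsilon)$ has $\ell+1$ neighbours $(M^\delta,\varepsilon)$. Let $\mathcal D_\ell$ be the set of isotropic lines $\delta$ of $M_0/\ell M_0$ for which $(M_0^\delta,\varepsilon_0)$ is bad.

\begin{lemma}\label{lem:nu}
For $\ell\nmid46$ we have $|\mathcal D_\ell|\leq\nu_\ell:=(\ell+1+20\sqrt\ell)/11$.
\end{lemma}

\begin{proof}
The isometry classes of edges form a quotient of the class set of an Eichler order of level $2$ in $\mathcal B$. The quotient map respects masses, and summation over neighbours pulls back to the Brandt operator $T_\ell$. This operator is self-adjoint for the mass measure and acts on constants by $\ell+1$. On their orthogonal complement its eigenvalues are Hecke eigenvalues of cusp forms of weight $2$ and level $46$, so they are at most $2\sqrt\ell$ in absolute value, see \cite{Pizer}.

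Let $f$ be the indicator function of the bad class. Its mean is $1/11$, and $f-1/11$ has squared norm $10/121$. Hence
\[
\frac{|\mathcal D_\ell|}{11}=\langle T_\ell f,f\rangle\leq\frac{\ell+1}{121}+2\sqrt\ell\cdot\frac{10}{121}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:V}
Let $V=\{v\in M_0:Q(v)=n\}$.

$i)$ We have $|V|=2h$, and all elements of $V$ are congruent modulo $2M_0$.

$ii)$ For $\ell\nmid46$, each $v\in V$ is orthogonal to exactly $1+\chi(\ell)$ isotropic lines modulo $\ell$, and these lines belong to $\mathcal D_\ell$.
\end{lemma}

\begin{proof}
For any $M$ in the genus, the form on $M/2M$ is equivalent to $x^2+yz$. The radical of $b$ is $\{0,r\}$ with $Q(r)=1$, and it is orthogonal to all three isotropic lines. Every other vector equals $e$ or $e+r$ for a unique nonzero isotropic vector $e$, and it is orthogonal to $e$.

Let $v\in M$ have norm $n$. By \eqref{eq:neighbour}, every edge $(M,\varepsilon)$ with $\varepsilon$ orthogonal to $v$ is bad. There is at least one such edge, so $r_{Q''}(n)=0$ by Lemma~\ref{lem:bad}, and \eqref{eq:siegel} gives $|V|=2h$. Moreover, each $v\in V$ reduces to $e_0$ or $e_0+r$, where $e_0$ spans $\varepsilon_0$. The parity of $n$ decides which. This proves $i)$.

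If $\ell\nmid46n$, the plane orthogonal to $v$ modulo $\ell$ has discriminant $-23n$ up to squares, so it contains $1+\chi(\ell)$ isotropic lines. If $\ell\mid n$, then $v$ is nonzero modulo $\ell$ because $n$ is squarefree, and it spans the only such line. For any of these lines $\delta$, the vector $v$ lies in $M_0^\delta$ and is orthogonal to $\varepsilon_0$. So $(M_0^\delta,\varepsilon_0)$ is bad.
\end{proof}

\subsection{The larger sieve}\label{sec:sieve}

Put
\[
\kappa(t)=1-21e^{-t/2}-\frac{e^t}{22h}.
\]

\begin{proposition}\label{prop:sieve}
For every finite set $\mathcal P$ of primes not dividing $46$, we have
\[
\sum_{\ell\in\mathcal P}(1+\chi(\ell))\frac{\log\ell}{\ell}\,\kappa(\log\ell)\leq\frac{\lambda-1/2}{11}.
\]
\end{proposition}

\begin{proof}
Write $N=2h$. For $v,v'\in V$ with $v'\neq\pm v$, let
\[
P(v,v')=Q\Bigl(\frac{v-v'}2\Bigr)\,Q\Bigl(\frac{v+v'}2\Bigr).
\]
By Lemma~\ref{lem:V} the two factors are positive integers. Their sum is $n$, so $P(v,v')\leq n^2/4$. Let $\Pi$ be the product of $P(v,v')$ over all such ordered pairs. Then
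\begin{equation}\label{eq:Pi}
\log\Pi\leq2N^2(\lambda-\log2).
\end{equation}

For $\ell\in\mathcal P$, let $c(v,v')$ be the number of isotropic lines modulo $\ell$ orthogonal to both vectors. Lemmas~\ref{lem:nu} and~\ref{lem:V} and Cauchy--Schwarz give
\[
\sum_{v'\neq\pm v}c(v,v')\geq\frac{(1+\chi(\ell))^2N^2}{\nu_\ell}-2N(1+\chi(\ell)).
\]

Suppose $\chi(\ell)=1$. If $v$ and $v'$ are orthogonal to $\delta$, they have the same nonzero norm in the one-dimensional space $\delta^\perp/\delta$. So one of $v\pm v'$ reduces into $\delta$, and $\ell\mid P(v,v')$. If $c(v,v')=2$, then $v'\equiv\pm v\pmod\ell$, and $\ell^2\mid P(v,v')$. Therefore
\[
\mathrm{ord}_\ell\Pi\geq4N^2\Bigl(\frac1{\nu_\ell}-\frac1N\Bigr).
\]

Suppose $\chi(\ell)=0$. If $c(v,v')=1$, then $v$ and $v'$ span the same isotropic line, and $\ell$ divides both factors of $P(v,v')$. Therefore
\[
\mathrm{ord}_\ell\Pi\geq2N^2\Bigl(\frac1{\nu_\ell}-\frac2N\Bigr).
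\]

The primes of the second kind divide $n$. Comparing with \eqref{eq:Pi} and using Lemma~\ref{lem:h}, we obtain
\[
\sum_{\ell\in\mathcal P}(1+\chi(\ell))\log\ell\,\Bigl(\frac1{\nu_\ell}-\frac1N\Bigr)\leq\lambda-\log2+\frac\lambda N\leq\lambda-\frac12.
\]
Finally, $1/\nu_\ell-1/N\geq11\kappa(\log\ell)/\ell$.
\end{proof}

\subsection{The explicit formula}\label{sec:explicit}

Put $\Delta(t)=\max(0,1-|t|/10)$ and $W(t)=e^{t/8}\Delta(t)$, and define the sum over primes
\[
\Sigma(c)=\sum_{\ell>e^{7.9}}(1+\chi(\ell))\frac{\log\ell}{\ell}\,W(\log\ell-c).
\]

\begin{proposition}\label{prop:explicit}
For $c\geq13.7$ we have $\Sigma(c)\geq11.37-e^{-c/8}(\lambda/2+15.1)$.
\end{proposition}

\begin{proof}
Let $F$ be even, continuous, piecewise smooth and compactly supported, and put $\Phi(s)=\int_{\mathbb R}F(t)e^{(s-1/2)t}dt$. Weil's explicit formula for $\zeta_K$, in the form given by Poitou \cite{Poitou}, reads
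\begin{equation}\label{eq:weil}
\begin{split}
\sum_\rho\Phi(\rho)={}&4\int_0^\infty F(t)\cosh\frac t2\,dt+F(0)\bigl(\log(92n)-2\gamma-2\log8\pi\bigr)\\
&+\int_0^\infty\frac{F(0)-F(t)}{\sinh(t/2)}\,dt-2\sum_{m}\frac{(1+\chi(m))\Lambda(m)}{\sqrt m}F(\log m).
\end{split}
\end{equation}
Here $\rho$ runs over the nontrivial zeros and $\gamma$ is Euler's constant. Adapting the weight used in the discriminant bounds of Odlyzko and Poitou, we take
\[
F(t)=\frac{g(t)}{\cosh(3t/8)},\qquad g(t)=2\Delta(t)-\Delta(t-c)-\Delta(t+c).
\]
On the lines $s=\frac12\pm\frac38+i\xi$ we have $\Re\Phi(s)=(2-2\cos c\xi)\widehat\Delta(\xi)\geq0$. By the maximum principle, $\Re\Phi\geq0$ between these lines. All the zeros lie in this closed strip, by Theorem~\ref{thm:QRH} and the functional equation. So the left side of \eqref{eq:weil} is nonnegative. We bound the four terms on the right.

For $t\geq0$, the quotient $\cosh(t/2)/\cosh(3t/8)$ lies between $e^{t/8}-e^{-5t/8}$ and $e^{t/8}$. We have
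\[
\int_0^\infty W=\tfrac{32}5\bigl(e^{5/4}-\tfrac94\bigr)<7.939,\qquad\int_{\mathbb R}W=\tfrac{64}5\bigl(\cosh\tfrac54-1\bigr)>11.37,
\]
and $4\int\Delta(t-c)e^{-5t/8}dt<0.11$. So the first term is at most $63.63-4\cdot11.37\,e^{c/8}$.

As $F(0)=2$, the second term is at most $2\lambda-6.16$.

For the third term we use $2-g(t)\leq0.3t$ and $2\sinh\frac t2\cosh\frac{3t}8\geq\sinh\frac{7t}8$. It is at most
\[
2\int_0^\infty\frac{1-1/\cosh(t/2)}{\sinh(t/2)}\,dt+0.6\int_0^\infty\frac{t\,dt}{\sinh(7t/8)}=4\log2+0.6\cdot\frac{16\pi^2}{49}<4.71.
\]

In the fourth term, note that $g\geq0$ on $[0,7.9]$. Among the integers $m\leq e^{7.9}$ we keep only $m=2,4,8$, which contribute less than $-3.39$. For larger $m$ we use $-F(t)\leq2e^{-3t/8}\Delta(t-c)$. The primes then contribute at most $4e^{c/8}\Sigma(c)$. By the bound $\psi(x)-\vartheta(x)<1.43\sqrt x$ from \cite[Theorem 13]{RS}, the higher prime powers contribute at most
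\[
8\cdot\frac78\int_{e^{7.9}}^\infty1.43\,x^{-11/8}dx<1.39.
\]

Adding up gives $0\leq2\lambda+60.2+4e^{c/8}(\Sigma(c)-11.37)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:23}}

Put
\[
c_0=\lambda/2-\log\lambda-5.45>13.7.
\]
Lemma~\ref{lem:h} gives $e^{c_0+10}\leq0.98\cdot22h$. We claim that, for $13.7\leq c\leq c_0$,
\begin{equation}\label{eq:compare}
W(t-c)\leq1.07\,\kappa(t)\qquad\text{if }t\geq7.9\text{ and }|t-c|\leq10.
\end{equation}
The function $\kappa$ is concave. At $t=7.9,\ c-1,\ c+6,\ c+8,\ c+10$ it is at least $0.59,\ 0.963,\ 0.98,\ 0.86,\ 0$, respectively. We check four ranges.
\begin{itemize}
\item For $t\leq c-1$ we have $W(t-c)\leq\Delta(t-c)\leq\kappa(t)$, as the second inequality holds at both endpoints.
\item On $[c-1,c+6]$ we use $\max W=0.8e^{1/4}<1.028$.
\item On $[c+6,c+8]$ we use $W(t-c)\leq W(6)<0.85$.
\item On $[c+8,c+10]$ we have $W(t-c)\leq0.35(c+10-t)\leq\kappa(t)$.
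\end{itemize}
This proves \eqref{eq:compare}.

Let $c_j=c_0-20j$. The intervals $(c_j-10,c_j+10)$ are disjoint. So Proposition~\ref{prop:sieve} and \eqref{eq:compare} give
\begin{equation}\label{eq:upper}
\sum_{j\geq0,\ c_j\geq13.7}\Sigma(c_j)\leq0.0973\,(\lambda-1/2).
\end{equation}
Every term on the left is nonnegative, and Proposition~\ref{prop:explicit} gives
\[
\Sigma(c_j)\geq11.37-e^{5j/2}E(\lambda),\qquad E(\lambda)=e^{-c_0/8}(\lambda/2+15.1).
\]
For $\lambda\geq46$ we have
\[
(\log E)'=\frac1{\lambda+30.2}+\frac1{8\lambda}-\frac1{16}<-0.046,\qquad(\log E)''>-0.0003.
\]
So $E$ is decreasing and convex. Also $E(46)<6.86$ and $E(110)<0.26$.

Suppose $46\leq\lambda\leq110$. The function $11.37-E(\lambda)-0.0973(\lambda-1/2)$ is concave. It exceeds $0.08$ at $\lambda=46$ and $0.4$ at $\lambda=110$. Hence the term $j=0$ alone contradicts \eqref{eq:upper}.

Suppose $\lambda\geq110$, and put $J=0.4\log(3.37/E(\lambda))$. Then $\Sigma(c_0)\geq11$. For $1\leq j\leq J$ we have $c_j\geq8\log(70/3.37)>13.7$ and $\Sigma(c_j)\geq8$. So the left side of \eqref{eq:upper} is at least
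\[
11+8(J-1)=3+3.2\log\frac{3.37}{E(\lambda)}\geq11.1+0.14(\lambda-110).
\]
This again exceeds the right side of \eqref{eq:upper}. Thus no such $n$ exists, and the theorem is proved.\qed

\end{document}
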